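\documentclass[11pt,reqno]{amsart}
\usepackage[left=33mm,right=33mm,top=30mm,bottom=32mm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{THEalpha}{Theorem}
\renewcommand{\theTHEalpha}{\Alph{THEalpha}}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}[Pro]{Lemma}
\newtheorem{Cor}[Pro]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Pro]{Remark}
\newtheorem{Ex}[Pro]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wtM}{\widetilde{\mathfrak{M}}}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\tnu}{\tilde\nu}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
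\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\supp}{\operatorname{supp}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title[Selection under arbitrary vanishing potentials]{The selection problem for Hamilton--Jacobi equations under arbitrary vanishing potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
\[
H(x,d_xu_\lam,\lam u_\lam(x))+\lam V(x,\lam)=c
\]
on a closed manifold, with $H$ convex and superlinear in the momentum and increasing in the last variable. Q.~Chen proved that $u_\lam$ converges as $\lam\to0$ if $V(\cdot,\lam)$ has a uniform limit. We assume only that $\lam V(\cdot,\lam)\to0$, so that $V$ may blow up and oscillate. With no further hypothesis on $H$, we give a necessary and sufficient condition for convergence under all continuous shifts of the unknown, and we identify the limit. Under a Sard-type condition, which holds when the Mather quotient has zero length, critical values alone determine $u_\lam$ up to $o(1)$, and the limit is expressed by Mather measures. For Tonelli Hamiltonians whose Aubry set has no fixed point, this condition is also necessary. Finally, we determine the potentials which select a solution when they dominate the discount.
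\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold. We are concerned with the limit $\lam\to0^+$ in the first-order Hamilton--Jacobi equation
\begin{equation}\label{intro1}
H(x,d_xu_\lam,\lam u_\lam(x))+\lam V(x,\lam)=c\quad\text{in }M.
\end{equation}
The model Hamiltonian is $H(x,p,u)=G(x,p)+u$, with $G$ convex and superlinear in $p$. On the continuous potentials $V(\cdot,\lam)$ we impose only
\begin{equation}\label{small}
\|\lam V(\cdot,\lam)\|_\infty\to0\quad\text{as }\lam\to0.
\end{equation}
The constant $c$ is the one for which the limit equation $H(x,d_xu,0)=c$ has viscosity solutions. These are in general far from unique, and the selection problem asks \emph{for which $V$ the solution $u_\lam$ converges, and what its limit is}.

For $V\equiv0$ this is the vanishing discount problem. It originates in the work of Lions, Papanicolaou and Varadhan \cite{LPV}, and was solved for convex Hamiltonians by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. Nonlinear, degenerate and non-monotone discounts were treated in \cite{CCIZ,CFZZ,DNYZ}, and recently in \cite{NYZ,NZ}. Problem \eqref{intro1}--\eqref{small} was posed by Chen \cite{Chen}, who proved convergence when $V(\cdot,\lam)$ itself has a uniform limit, and expressed the selected solution through the Peierls barrier and the Mather measures. Chen and Zhu \cite{CZ} extended this to degenerate viscous equations perturbed by $\lam V(x)$. The competition between a discount and a small viscosity is studied in \cite{MNT}.

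In \cite{Chen,CZ} the perturbation has the size of the discount and a limiting profile, so it is felt only through its averages against Mather measures. Under \eqref{small} it may be much larger than the discount and may live on arbitrarily fine scales. It then displaces the minimizing measures, and it can change the minimal action between two points by an amount that does not tend to zero. To our knowledge, this range has not been treated. We have two aims.
\begin{enumerate}
\item[\bf(I)] We replace the uniform convergence of $V(\cdot,\lam)$ by a necessary and sufficient condition, for the same Hamiltonians as in \cite{Chen} (Theorem \ref{thmA}). When the Mather quotient is small, we obtain an explicit asymptotic formula, valid for every $V$ satisfying \eqref{small} (Theorem \ref{thmB}).
\item[\bf(II)] We show that the smallness condition in Theorem \ref{thmB} is the exact one for Tonelli Hamiltonians without fixed points in the Aubry set (Theorem \ref{thmC}). We also characterize the profiles which select a solution when the potential dominates the discount (Theorem \ref{thmD}).
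\end{enumerate}

\section{Main results}

\subsection{Part I: Asymptotic convergence}
\subsubsection{Hypotheses}
The Hamiltonian $H:T^*M\times\R\to\R$ is continuous and always satisfies:
\begin{itemize}
\item[\bf(H1)] $p\mapsto H(x,p,u)$ is convex.
\item[\bf(H2)] For each $u$, $p\mapsto H(x,p,u)$ is superlinear, uniformly in $x$.
\item[\bf(H3)] $u\mapsto H(x,p,u)$ is strictly increasing.
\end{itemize}
Let $L(x,v,u)=\sup_p\,(p(v)-H(x,p,u))$, and write $H^r=H(\cdot,\cdot,r)$ and $L^r=L(\cdot,\cdot,r)$ for $r\in\R$. We state the last hypothesis of \cite{Chen} in the Lagrangian form in which it is used there.
\begin{itemize}
\item[\bf(H4)] The function $a=-\frac{\partial L}{\partial u}(\cdot,\cdot,0)$ exists and is continuous and positive. As $u\to0$, we have $L^u=L^0-au+o(u)$ uniformly on compact subsets of $TM$.
\end{itemize}

Subtracting a constant from $H$, \emph{we assume that the critical value $c(H^0)$ is zero}. By a subsolution of a Hamiltonian $\fH$ on $T^*M$ we mean a viscosity subsolution of $\fH(x,d_xu)=0$. We denote by $\Sub$ the set of subsolutions of $H^0$. The Ma\~n\'e potential, Peierls barrier, projected Aubry set, Mather quotient and set of Mather measures of $H^0$ are denoted by $S$, $h$, $\cA$, $(\cQ,\delta)$ and $\wtM$; see Appendix \ref{app}. The projection to $M$ of a measure $\tmu$ on $TM$ is written $\mu$.

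\subsubsection{The perturbed Hamiltonians}
Condition \eqref{small} is in force throughout the paper. For $\psi\in C(M)$ and small $\lam>0$, let $u^\psi_\lam$ be the solution of
\begin{equation}\label{P}\tag{P$^\psi_\lam$}
H\big(x,d_xu,\lam(u(x)+\psi(x))\big)+\lam V(x,\lam)=0\quad\text{in }M.
\end{equation}
Thus $u_\lam=u_\lam^0$. If $H=G(x,p)+\sigma(x)u$, the shift by $\psi$ amounts to adding the fixed potential $\sigma\psi$ to $V$.

For $\varphi\in C(M)$, consider the $u$-independent Hamiltonian
\[
\HH^\varphi_\lam(x,p)=H(x,p,\lam\varphi(x))+\lam V(x,\lam),
\]
with Lagrangian $\LL^\varphi_\lam$. Define the number $\tau_\lam(\varphi)$ by
\[
c\big(\HH_\lam^{\varphi+\tau_\lam(\varphi)}\big)=0.
\]
For $H=G+u$ it is simply $-\lam^{-1}c\big(G+\lam V(\cdot,\lam)+\lam\varphi\big)$. The Hamiltonian $\HH^\varphi_\lam$ has subsolutions exactly when $\tau_\lam(\varphi)\geq0$, and we then denote by $S^\varphi_\lam$ its Ma\~n\'e potential at level $0$.

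Let $\cC$ be the compact set of closed probability measures supported in $\cK=\{\|v\|_x\leq R\}$. The radius $R$ depends only on $H$ and is fixed in Section \ref{sec3}. Put
\[
\cV_\lam(\tnu)=\int_{TM}\Big(V(x,\lam)-\frac{L^0(x,v)}{\lam}\Big)d\tnu,
\qquad
\cV(\tmu)=\limsup_{\lam\to0,\ \cC\ni\tnu\to\tmu}\cV_\lam(\tnu).
\]
The relaxed limit $\cV$ takes the place of the average $\int V(\cdot,0)\,d\mu$ in \cite{Chen}. Finally, let $\cE\subset M$ be the closure of the union of the sets $\supp\mu$, over all $\tmu\in\wtM$ with $\cV(\tmu)>-\infty$.

\subsubsection{The convergence results}

\begin{THEalpha}\label{thmA}
Assume {\bf(H1)--(H4)} and \eqref{small}. The following are equivalent.
\begin{itemize}
\item[(i)] For every $\psi\in C(M)$, $u_\lam^\psi$ converges uniformly as $\lam\to0$.
\item[(ii)] Both of the following hold as $\lam\to0$:
\begin{itemize}
\item[\bf(C1)] $\tau_\lam(\varphi)$ has a finite limit $\tau(\varphi)$ for every $\varphi\in C(M)$;
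\item[\bf(C2)] $S_\lam^\varphi(y,x)$ has a limit $S^\varphi(y,x)$ whenever $\tau(\varphi)>0$, $y\in\cE$ and $x\in M$.
\end{itemize}
\end{itemize}
In that case the limit of $u^\psi_\lam$ solves $H(x,d_xu,0)=0$ and equals
\begin{equation}\label{general}
u_0^\psi(x)=\sup_{\tau(\varphi)>0}\ \min_{y\in\cE}\big(\varphi(y)-\psi(y)+S^\varphi(y,x)\big).
\end{equation}
\end{THEalpha}

\begin{Rem}
If $V(\cdot,\lam)$ converges uniformly, then (ii) holds with $S^\varphi=S$, and Theorem \ref{thmA} gives back the convergence theorem and the limit formula of \cite{Chen}; see Proposition \ref{chen}. Condition (ii) also allows unbounded $V$, and a potential that vanishes on the Aubry set can change the limit; see Example \ref{ex}.
\end{Rem}

Condition {\bf(C2)} becomes automatic under the following Sard-type property of $H^0$.
\begin{itemize}
\item[\bf(Q)] For every $z\in\Sub$, the functions $w\in\Sub$ such that $(w-z)(\cA)$ has Lebesgue measure zero are uniformly dense in $\Sub$.
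\end{itemize}
Each difference $w-z$ induces a $1$-Lipschitz function on $\cQ$. So {\bf(Q)} holds whenever the Hausdorff measure $\mathcal H^1(\cQ)$ vanishes. This covers every $H^0$ with countably many static classes. By Fathi, Figalli and Rifford \cite{FFR}, it also covers smooth Tonelli Hamiltonians in dimension at most $3$, and smooth mechanical Hamiltonians in any dimension. The condition $\mathcal H^1(\cQ)=0$ was linked to the semicontinuity of the Aubry set by Mather \cite{Mather} and Bernard \cite{Bernard}, and it is used for non-monotone discounts in \cite{NYZ}.

\begin{THEalpha}\label{thmB}
Assume {\bf(H1)--(H3)}, {\bf(Q)} and \eqref{small}. For every $\psi\in C(M)$,
\begin{equation}\label{asym}
\lim_{\lam\to0}\ \max_{x\in M}\big|u_\lam^\psi(x)-\tau_\lam\big(\psi-S(\cdot,x)\big)\big|=0.
\end{equation}
Thus $u_\lam$ converges if and only if $\tau_\lam(-S(\cdot,x))$ has a finite limit for each $x$, and statement {\rm(i)} of Theorem \ref{thmA} is equivalent to {\bf(C1)} alone.

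If moreover {\bf(H4)} holds and $u_\lam\to u_0$, then
\begin{equation}\label{formula}
u_0(x)=\min_{\tmu\in\wtM}\frac{\int_{TM}a(y,v)h(y,x)\,d\tmu(y,v)-\cV(\tmu)}{\int_{TM}a\,d\tmu},
\end{equation}
and $u_0$ is the largest $w\in\Sub$ such that $\int aw\,d\tmu+\cV(\tmu)\leq0$ for all $\tmu\in\wtM$.
\end{THEalpha}

Note that \eqref{asym} requires neither differentiability in $u$ nor boundedness of $u_\lam$.

\subsection{Part II: Sharpness and application}
\subsubsection{Necessity of condition {\bf(Q)}}
One would like to remove {\bf(Q)} from Theorem \ref{thmB}. This is impossible.

\begin{THEalpha}\label{thmC}
Assume {\bf(H1)--(H4)}. Let $H^0$ be a $C^2$ Tonelli Hamiltonian with $\min_pH^0(x,p)<0$ for all $x$; equivalently, its Aubry set contains no fixed point. The following are equivalent.
\begin{itemize}
\item[(i)] Condition {\bf(Q)} holds.
\item[(ii)] Formula \eqref{asym} holds for every $V$ satisfying \eqref{small}.
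\item[(iii)] $u_\lam$ converges for every $V$ satisfying \eqref{small} and {\bf(C1)}.
\end{itemize}
For each finite $r\geq2$ there is such an $H^0$ of class $C^r$ for which all three fail. In particular, {\bf(C2)} cannot be omitted from Theorem \ref{thmA}.
\end{THEalpha}

The last assertion rests on Mather's examples \cite{Mather}. Outside the class of Theorem \ref{thmC} we do not determine exactly which $H^0$ satisfy (ii); see Remark \ref{flat}.

\subsubsection{Potentials that dominate the discount}
Suppose that $\lam V(\cdot,\lam)=\eps_\lam U_\lam$, where $\eps_\lam\to0$ and $U_\lam\to U$ in $C(M)$. The case where $\eps_\lam/\lam$ has a finite limit is the one in \cite{Chen}. For an infinite limit, let
\[
m(U)=\max_{\tmu\in\wtM}\frac{\int_M U\,d\mu}{\int_{TM}a\,d\tmu},
\]
and let $\wtM_U$ be the set of maximizers. The next result does not use {\bf(Q)}.

\begin{THEalpha}\label{thmD}
Assume {\bf(H1)--(H4)}. Let $\eps_\lam\to0$, $\eps_\lam/\lam\to+\infty$ and $U\in C(M)$. The following are equivalent.
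\begin{itemize}
\item[(i)] For every family $U_\lam\to U$, the solutions $u_\lam$ converge up to additive constants.
\item[(ii)] A single static class carries the projections of all measures in $\wtM_U$.
\end{itemize}
In that case $u_\lam-u_\lam(x_0)\to h(x_0,\cdot)$ uniformly, for any $x_0$ in that class. Property {\rm(ii)} holds for a residual set of $U\in C(M)$.
\end{THEalpha}

\noindent\textbf{Organization of the paper.} Section \ref{sec3} contains the uniform estimates, and Section \ref{sec4} relates $\tau_\lam$ to Mather measures. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{sec5} and \ref{sec6}, and Theorems \ref{thmC} and \ref{thmD} in Section \ref{sec7}. The Appendix states the known results that we use.

\section{Uniform estimates for the solutions}\label{sec3}

Call a Hamiltonian \emph{admissible} if it has the form $H(x,p,\phi(x))+W(x)$, with $\phi,W\in C(M)$ of norm at most $1$. Such Hamiltonians lie between $H^{-1}-1$ and $H^1+1$. Hence there is $K$ such that, for every admissible $\fH$, we have $|c(\fH)|\leq K$, and all subsolutions at level $0$ or $c(\fH)$ are $K$-Lipschitz. Choose $R$ so large that $\wtM\subset\cC$ and that the Lagrangian $\fL$ of every admissible $\fH$ satisfies
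\begin{equation}\label{R}
\fL(x,v)>K\|v\|_x+K\quad\text{for }\|v\|_x\geq R.
\end{equation}
A curve calibrated by a critical solution of $\fH$ satisfies $\fL(\gamma,\dot\gamma)+c(\fH)\leq K\|\dot\gamma\|$ a.e., so it is $R$-Lipschitz. Limits of time averages along such a curve lie in $\cC$ and have action $-c(\fH)$. Therefore
\begin{equation}\label{crit}
-c(\fH)=\min_{\tnu\in\cC}\int\fL\,d\tnu .
\end{equation}

\begin{Pro}\label{basic}
There is $\lam_0>0$ such that, for $\lam\leq\lam_0$ and all $\varphi,\psi\in C(M)$, both $\tau_\lam(\varphi)$ and $u^\psi_\lam$ exist and are unique. Moreover:
\begin{itemize}
\item[(a)] $\tau_\lam$ is nonincreasing and $\tau_\lam(\varphi+s)=\tau_\lam(\varphi)-s$ for $s\in\R$. In particular, $\tau_\lam$ is $1$-Lipschitz.
\item[(b)] $\tau_\lam(u^\psi_\lam+\psi)=0$. As $\lam\to0$, we have $\lam\tau_\lam(\varphi)\to0$ and $\|\lam u^\psi_\lam\|_\infty\to0$.
\item[(c)] If $w$ is a subsolution of $\HH^\varphi_\lam$ and $w+\psi\leq\varphi+s$ with $s\in\R$, then $w-s\leq u_\lam^\psi$.
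\item[(d)] $\|u_\lam^\psi-u_\lam^{\psi'}\|_\infty\leq\|\psi-\psi'\|_\infty$.
\end{itemize}
\end{Pro}

\begin{proof}
Critical solutions are Lipschitz, so only bounded momenta matter when critical values are compared. By continuity of $H$ and {\bf(H3)}, the maps $r\mapsto c(H^r)$ and $t\mapsto c(\HH_\lam^{\varphi+t})$ are therefore continuous and strictly increasing. Fix $r>0$. For small $\lam$,
\[
c(H^{-r})<-\|\lam V(\cdot,\lam)\|_\infty\leq\|\lam V(\cdot,\lam)\|_\infty<c(H^r).
\]
Then $c(\HH_\lam^{\varphi+t})$ changes sign on $|t|\leq r/\lam+\|\varphi\|_\infty$, which gives $\tau_\lam(\varphi)$. Let $v_-\leq0\leq v_+$ be critical solutions of $H^{-r}$ and $H^{r}$. The functions $v_\pm\pm(r/\lam+\|\psi\|_\infty)$ are a supersolution and a subsolution of \eqref{P}. Perron's method and the comparison principle give a unique solution, which lies between them.

Taking $r=1$ defines $\lam_0$, and letting $r\to0$ gives the two limits in (b). The identity in (b) holds because $u_\lam^\psi$ solves $\HH_\lam^{u^\psi_\lam+\psi}(x,d_xu)=0$. Assertion (a) follows from the definition. In (c), the function $w-s$ is a subsolution of \eqref{P} by {\bf(H3)}. For (d), apply (c) with $w=u_\lam^{\psi'}$, $\varphi=w+\psi'$ and $s=\|\psi-\psi'\|_\infty$.
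\end{proof}

In particular, for fixed $\psi$ and small $\lam$ the functions $u_\lam^\psi$ are $K$-Lipschitz, and their limit points modulo constants solve $H^0(x,d_xu)=0$. By (a) and (b), $\tau_\lam(0)$ lies between the minimum and the maximum of $u^\psi_\lam+\psi$. Hence, as $\lam\to0$,
\begin{equation}\label{bounded}
u^\psi_\lam\text{ is bounded}\iff\tau_\lam(0)\text{ is bounded}.
\end{equation}

\begin{Lem}\label{convex}
Let $\fL_0,\fL_1,\fL$ be the Lagrangians of admissible Hamiltonians, the first two of which have subsolutions. Suppose that $\theta\in[0,1]$ and $(1-\theta)\fL_0+\theta\fL_1\leq\fL$ on $\cK$. Then the third Hamiltonian has subsolutions, and the Ma\~n\'e potentials satisfy
\[
S_{\fL}\geq S_{\fL_0}-D\theta,\qquad D:=2K\operatorname{diam}M.
\]
\end{Lem}

\begin{proof}
Fix $y$ and let $w=(1-\theta)S_{\fL_0}(y,\cdot)+\theta S_{\fL_1}(y,\cdot)$. For a.e.\ $x$ we have $d_xw(v)\leq\fL(x,v)$ for all $v$: this follows from the hypothesis if $\|v\|_x\leq R$, and from \eqref{R} otherwise. So $w$ is a subsolution with $w(y)=0$, and $S_\fL(y,\cdot)\geq w$. Finally, $|S_{\fL_i}|\leq D/2$.
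\end{proof}

\section{Critical values and Mather measures}\label{sec4}

In this section we assume {\bf(H4)}. Set
\[
\tau'_\lam(\varphi)=\min_{\tnu\in\cC}\frac{-\int a\varphi\,d\tnu-\cV_\lam(\tnu)}{\int a\,d\tnu}.
\]

\begin{Lem}\label{tau}
If one of $\tau_\lam(\varphi)$, $\tau'_\lam(\varphi)$ stays bounded as $\lam\to0$, then their difference tends to zero, and
\begin{equation}\label{taueq}
\liminf_{\lam\to0}\tau_\lam(\varphi)=\min_{\tmu\in\wtM}\frac{-\int a\varphi\,d\tmu-\cV(\tmu)}{\int a\,d\tmu}.
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{crit} and {\bf(H4)}, locally uniformly in $t\in\R$,
\[
\lam^{-1}c(\HH_\lam^{\varphi+t})=\max_{\tnu\in\cC}\Big(\cV_\lam(\tnu)+\int a(\varphi+t)\,d\tnu\Big)+o(1).
\]
The left side is increasing in $t$ and vanishes at $\tau_\lam(\varphi)$. The maximum increases with slope at least $\min_\cK a>0$ and vanishes at $\tau'_\lam(\varphi)$. This proves the first claim.

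We next prove \eqref{taueq} with $\cC$ in place of $\wtM$, by the usual argument of $\Gamma$-convergence \cite{DM}. Testing $\tau'_\lam(\varphi)$ along a sequence realizing $\cV(\tmu)$ gives ``$\leq$''. For ``$\geq$'', take $\lam_n\to0$ realizing the lower limit, and extract a convergent sequence of minimizers; its limit attains the minimum. Finally, if $\tmu\in\cC\setminus\wtM$, then \eqref{small} gives $\lam\cV_\lam(\tnu)\to-\int L^0d\tmu<0$ as $(\lam,\tnu)\to(0,\tmu)$. So $\cV(\tmu)=-\infty$, and these measures can be discarded.
\end{proof}

\begin{Cor}\label{linear}
Let $V_0\in C(M)$. Suppose that $\cV_\lam(\tnu)\leq\int V_0\,d\nu+o(1)$ uniformly on $\cC$, and that $\cV_\lam(\tmu)\to\int V_0\,d\mu$ for all $\tmu$ in a dense subset of $\wtM$. Then {\bf(C1)} holds, and $\cV(\tmu)=\int V_0\,d\mu$ on $\wtM$. This applies in particular if $V(\cdot,\lam)\to V_0$ uniformly.
\end{Cor}

\begin{proof}
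We have $\cV(\tmu)\leq\int V_0\,d\mu$, with equality on a dense subset of $\wtM$. Since $\cV$ is upper semicontinuous, equality holds on $\wtM$. The first hypothesis bounds $\tau'_\lam(\varphi)$ from below. Testing with the dense subset bounds its upper limit by the right side of \eqref{taueq}. Lemma \ref{tau} now gives {\bf(C1)}. For the last claim, recall that $\int L^0d\tnu\geq0$ on $\cC$, with equality on $\wtM$.
\end{proof}

Under {\bf(C1)}, formula \eqref{taueq} shows that $\cE\neq\emptyset$ and that $\tau(\varphi)$ depends only on $\varphi|_\cE$. It also shows that
\begin{equation}\label{drop}
\lim_{s\to+\infty}\tau(\varphi+s\chi)=-\infty\quad\text{if $0\leq\chi\in C(M)$ and }\chi|_\cE\not\equiv0.
\end{equation}
The next lemma shows that the Ma\~n\'e potentials also ignore the values of $\varphi$ outside $\cE$ in the limit. Note that $S_\lam^\varphi$ is nonincreasing in $\varphi$.

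\begin{Lem}\label{mane}
Assume {\bf(C1)}, and let $\tau(\varphi)>0$.
\begin{itemize}
\item[(a)] $\lim_{\eps\to0^+}\limsup_{\lam\to0}\|S_\lam^{\varphi+\eps}-S_\lam^{\varphi-\eps}\|_\infty=0$.
\item[(b)] If $0\leq\chi\in C(M)$ vanishes on $\cE$, then $\|S_\lam^{\varphi+\chi}-S^\varphi_\lam\|_\infty\to0$.
\end{itemize}
\end{Lem}

\begin{proof}
Suppose that $\tau(\varphi_0),\tau(\varphi_1)>0$, that $\theta\in(0,1)$, and that $\varphi'<(1-\theta)\varphi_0+\theta\varphi_1$ on $M$. By {\bf(H4)}, we have $(1-\theta)\LL^{\varphi_0}_\lam+\theta\LL^{\varphi_1}_\lam\leq\LL^{\varphi'}_\lam$ on $\cK$ for small $\lam$. Lemma \ref{convex} gives $S_\lam^{\varphi'}\geq S_\lam^{\varphi_0}-D\theta$.

Put $b=\tau(\varphi)/2$. For (a), take $\varphi_0=\varphi-\eps$, $\varphi_1=\varphi+b$, $\varphi'=\varphi+\eps$ and $\theta=2\eps/b$. For (b), take $\varphi_0=\varphi$, $\varphi_1=\varphi+b+\chi/\theta$ and $\varphi'=\varphi+\chi$, with $\theta$ arbitrarily small. In both cases $\tau(\varphi_1)=b$, and $S_\lam^{\varphi'}\leq S_\lam^{\varphi_0}$ by monotonicity.
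\end{proof}

\section{Asymptotic behavior of the solutions}\label{sec5}

\subsection{Asymptotic analysis}
The following lemma adapts the classical passage from convergence of resolvents to convergence of graphs for accretive operators; compare \cite{BP}. It does not use {\bf(H4)}.

\begin{Lem}\label{graph}
Suppose that $u_\lam^\psi$ converges for every $\psi$. Then {\bf(C1)} holds, and for every $\varphi\in C(M)$ there is $\psi\in C(M)$ such that $u^\psi_\lam+\psi\to\varphi+\tau(\varphi)$ uniformly.
\end{Lem}

\begin{proof}
By \eqref{bounded}, there are $\lam_n\to0$ such that $t_n=\tau_{\lam_n}(\varphi)$ has a finite limit $t$. Let $z_n$ solve $\HH_{\lam_n}^{\varphi+t_n}(x,d_xz_n)=0$. After adding constants and extracting a subsequence, $z_n\to z$ uniformly. Set $\psi_n=\varphi+t_n-z_n$ and $\psi=\varphi+t-z$.

Then $z_n=u_{\lam_n}^{\psi_n}$, so $u_{\lam_n}^\psi\to z$ by Proposition \ref{basic}(d). By hypothesis, the whole family $u_\lam^\psi$ tends to $z$. Hence $u_\lam^\psi+\psi\to\varphi+t$, and
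\[
0=\tau_\lam(u_\lam^\psi+\psi)=\tau_\lam(\varphi)-t+o(1).\qedhere
\]
\end{proof}

\subsection{Proof of the convergence result}

\begin{proof}[Proof of Theorem \ref{thmA}]
\textbf{(i) implies (ii).} Lemma \ref{graph} gives {\bf(C1)}. Let $\tau(\varphi)>0$ and $y\in\cE$. The idea is to raise $\varphi$ near $y$ until it becomes critical; the corresponding solution then approximates $S^\varphi_\lam(y,\cdot)$.

Let $B$ be the closed ball of radius $r>0$ about $y$. Take a continuous $\chi\geq0$ supported in $B$, with $\chi(y)>0$. By \eqref{drop} there is $s>0$ with $\tau(\varphi+s\chi)=0$. Lemma \ref{graph} provides $\psi$ with $u_\lam^\psi+\psi\to\varphi+s\chi$. The functions $v_\lam=u_\lam^\psi-u_\lam^\psi(y)$ converge uniformly. For $0<\eps<\tau(\varphi)$ and small $\lam$,
\[
u_\lam^\psi+\psi\geq\varphi-\eps\ \text{ on }M,\qquad u_\lam^\psi+\psi\leq\varphi+\eps\ \text{ on }M\setminus B.
\]
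By the first inequality, $v_\lam$ is a subsolution of $\HH_\lam^{\varphi-\eps}$. Thus $v_\lam\leq S_\lam^{\varphi-\eps}(y,\cdot)$.

Now let $x\notin B$, and let $\gamma:(-\infty,0]\to M$ be a curve calibrated by $u_\lam^\psi$, with $\gamma(0)=x$. As long as $\gamma((-T,0])$ avoids $B$, the second inequality gives
\[
v_\lam(x)-v_\lam(\gamma(-T))\geq\int_{-T}^0\LL_\lam^{\varphi+\eps}(\gamma,\dot\gamma)\,dt\geq-D-c(\HH_\lam^{\varphi+\eps})\,T.
\]
For small $\lam$ we have $c(\HH_\lam^{\varphi+\eps})<0$, so $\gamma$ must reach $B$. At the first point $y'$ where it does, $v_\lam(x)\geq v_\lam(y')+S_\lam^{\varphi+\eps}(y',x)$. Using the Lipschitz bounds, which also cover the case $x\in B$, we obtain
\[
S_\lam^{\varphi+\eps}(y,\cdot)-2Kr\leq v_\lam\leq S_\lam^{\varphi-\eps}(y,\cdot)\quad\text{on }M.
\]
By Lemma \ref{mane}(a), $\limsup_{\lam\to0}\|S^\varphi_\lam(y,\cdot)-v_\lam\|_\infty\leq2Kr$. Since $v_\lam$ converges and $r$ is arbitrary, $S^\varphi_\lam(y,\cdot)$ is a Cauchy family. This proves {\bf(C2)}.

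\textbf{(ii) implies (i).} The convergence in {\bf(C2)} is uniform on $\cE\times M$, by the Lipschitz bounds. By \eqref{bounded}, the family $u_\lam^\psi$ is precompact as $\lam\to0$. Let $u=\lim u^\psi_{\lam_n}$ with $\lam_n\to0$. It suffices to show that $u$ equals the function $u_0^\psi$ defined by \eqref{general}.

We have $\tau(u+\psi)=0$, so $\varphi=u+\psi-\eps$ satisfies $\tau(\varphi)=\eps>0$. For large $n$, the function $u_{\lam_n}^\psi$ is a subsolution of $\HH^\varphi_{\lam_n}$. Hence, for $y\in\cE$,
\[
u(x)\leq u(y)+S^\varphi(y,x)=\eps+\varphi(y)-\psi(y)+S^\varphi(y,x).
\]
Letting $\eps\to0$ gives $u\leq u_0^\psi$.

Conversely, let $\tau(\varphi)>0$ and $w=\min_{y\in\cE}\big(\varphi(y)-\psi(y)+S^\varphi(y,\cdot)\big)$. Then $w+\psi\leq\varphi$ on $\cE$, so $\chi=(w+\psi-\varphi)^+$ vanishes there. The functions
\[
w_\lam=\min_{y\in\cE}\big(\varphi(y)-\psi(y)+S_\lam^{\varphi+\chi}(y,\cdot)\big)
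\]
are subsolutions of $\HH_\lam^{\varphi+\chi}$. They tend to $w$ uniformly, by {\bf(C2)} and Lemma \ref{mane}(b). Thus $w_\lam+\psi\leq\varphi+\chi+o(1)$, and Proposition \ref{basic}(c) gives $u_\lam^\psi\geq w_\lam-o(1)$. So $u\geq w$. Taking the supremum over $\varphi$ gives $u\geq u_0^\psi$.
\end{proof}

We now check that Theorem \ref{thmA} contains the result of \cite{Chen}.

\begin{Pro}\label{chen}
Assume {\bf(H4)}, and let $V(\cdot,\lam)\to V_0$ uniformly. Then {\bf(C1)} and {\bf(C2)} hold with $S^\varphi=S$, and the limit of $u_\lam$ is given by \eqref{formula} with $\cV(\tmu)=\int V_0\,d\mu$.
\end{Pro}

\begin{proof}
Corollary \ref{linear} gives {\bf(C1)} and the value of $\cV$. Let $\tau(\varphi)=2b>0$. Limit points of $S_\lam^\varphi(y,\cdot)$ belong to $\Sub$ and vanish at $y$, so they are at most $S(y,\cdot)$.

Fix $\theta\in(0,1)$ and let
\[
\fL_1(x,v)=L\big(x,v,\tfrac\lam\theta(\varphi(x)+b)\big)-\tfrac\lam\theta V(x,\lam).
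\]
By Corollary \ref{linear} and \eqref{taueq}, applied with $\lam/\theta$ as the parameter, its Hamiltonian has subsolutions for small $\lam$. By {\bf(H4)}, $(1-\theta)L^0+\theta\fL_1\leq\LL^\varphi_\lam$ on $\cK$ for small $\lam$. Lemma \ref{convex} gives $S^\varphi_\lam\geq S-D\theta$. Hence $S_\lam^\varphi\to S$.

Put $t=\tau(-S(\cdot,x))$. If $\tau(\varphi)>0$ and $\varphi+S(\cdot,x)\geq s$ on $\cE$, then $0<\tau(\varphi)\leq t-s$. So \eqref{general} is at most $t$ when $\psi=0$. The choice $\varphi=t-\eps-S(\cdot,x)$ shows that it equals $t$. Since $S=h$ on $\cA\times M$, formula \eqref{taueq} turns $t$ into \eqref{formula}.
\end{proof}

\section{An explicit formula for the solutions}\label{sec6}

Condition {\bf(Q)} enters through the following stability property, in which no rate of convergence is needed.

\begin{Lem}\label{stable}
Assume {\bf(Q)}. Let $\fH_n$ be admissible, with $c(\fH_n)\leq0$ and $\fH_n\to H^0$ locally uniformly. Then every $w\in\Sub$ is a uniform limit of subsolutions $w_n$ of $\fH_n$.
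\end{Lem}

\begin{proof}
Fix $\eps>0$. It suffices to show that every subsequence has a further subsequence along which $\fH_n$ has a subsolution within $2\eps$ of $w$. So we may assume that there are subsolutions $z_n$ of $\fH_n$ converging uniformly to some $z\in\Sub$.

By {\bf(Q)}, choose $w'\in\Sub$ with $\|w'-w\|_\infty<\eps$ such that the compact set $(w'-z)(\cA)$ is null. Take a continuous $\zeta:\R\to[0,1]$ with $\int\zeta<\eps$, equal to $1$ on an open set $I\supset(w'-z)(\cA)$. Put $\rho(t)=\int_0^t(1-\zeta)$, so that $|\rho(t)-t|<\eps$.

Let $w_*\in\Sub$ be smooth and strict outside $\cA$, and put $w''=(1-s)w'+sw_*$. For small $s>0$ we still have $\|w''-w\|_\infty<\eps$ and $(w''-z)(\cA)\subset I$. Hence there is an open set $O\supset\cA$ such that $(w''-z_n)(O)\subset I$ for large $n$. Outside $O$, the function $H^0(x,d_xw'')$ is a.e.\ bounded above by a negative constant. So $\fH_n(x,d_xw'')\leq0$ a.e.\ outside $O$ for large $n$. Define
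\[
w_n=z_n+\rho(w''-z_n).
\]
Almost everywhere, $dw_n$ is a convex combination of $dz_n$ and $dw''$, and on $O$ it equals $dz_n$. By convexity, $w_n$ is a subsolution of $\fH_n$. Moreover $\|w_n-w''\|_\infty<\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Both terms in \eqref{asym} are $K$-Lipschitz in $x$ for small $\lam$. So we may fix $x$ and a sequence $\lam_n\to0$. Write
\[
u_n=u^\psi_{\lam_n},\qquad w=-S(\cdot,x)\in\Sub,\qquad t_n=\tau_{\lam_n}(\psi+w).
\]
Every limit point of $u_n-u_n(x)$ belongs to $\Sub$ and vanishes at $x$, so it is at least $w$. Thus $u_n\geq u_n(x)+w-o(1)$ uniformly, and Proposition \ref{basic} gives
\[
0=\tau_{\lam_n}(u_n+\psi)\leq t_n-u_n(x)+o(1).
\]

For the opposite inequality, let $\fH_n=\HH_{\lam_n}^{\psi+w+t_n}$. Its critical value is zero, and $\fH_n\to H^0$ locally uniformly because $\lam_nt_n\to0$. Lemma \ref{stable} gives subsolutions $w_n\to w$ of $\fH_n$. Applying Proposition \ref{basic}(c) to $w_n+t_n$, we get $u_n\geq w_n+t_n-o(1)$. At the point $x$ this reads $u_n(x)\geq t_n-o(1)$. This proves \eqref{asym}. The two equivalences follow from \eqref{asym} and Lemma \ref{graph}.

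Assume now {\bf(H4)} and $u_\lam\to u_0$. By \eqref{bounded}, Lemma \ref{tau} applies to every $\varphi$. Put $\underline\tau=\liminf_{\lam\to0}\tau_\lam$. Then $u_0(x)=\underline\tau(-S(\cdot,x))$, which is \eqref{formula}. By \eqref{taueq}, the constraints in the last assertion say that $\underline\tau(w)\geq0$. They hold for $u_0$, since $\tau_\lam(u_\lam)=0$. If they hold for $w\in\Sub$, then $w\geq w(x)-S(\cdot,x)$ gives $0\leq\underline\tau(w)\leq u_0(x)-w(x)$.
\end{proof}

\begin{Rem}\label{flat}
For $H=u+((\|p\|_x-1)^+)^2$ the Mather quotient is $M$, and {\bf(Q)} fails. Yet $H^0+W$ has a subsolution only if $W\leq0$, and then every element of $\Sub$ is one. So the conclusion of Lemma \ref{stable}, and with it \eqref{asym}, still holds. Theorem \ref{thmC} therefore does not extend to all Hamiltonians satisfying {\bf(H1)--(H4)}.
\end{Rem}

\begin{Ex}\label{ex}
Let $H=u+\frac12\|p\|_x^2-g(x)$, with $g\in C^\infty(M)$ and $\min g=0$. Then {\bf(Q)} holds and $\tau_\lam(\varphi)=\min_M(g/\lam-V(\cdot,\lam)-\varphi)$. For every $V$ satisfying \eqref{small},
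\[
u_\lam(x)=\min_{y\in M}\Big(S(y,x)+\frac{g(y)}\lam-V(y,\lam)\Big)+o(1).
\]
Suppose that the zeros $y_1,\dots,y_k$ of $g$ are nondegenerate. Let $V=\lam^{-1/2}U$, where $U\in C^1(M)$ vanishes at each $y_i$. Writing $y=y_i+\sqrt\lam\,\xi$ in normal coordinates, we find
\[
u_\lam(x)\to\min_i\Big(h(y_i,x)-\tfrac12\big\langle D^2g(y_i)^{-1}\nabla U(y_i),\nabla U(y_i)\big\rangle\Big).
\]
Here $V$ has zero average against every Mather measure, but it affects the limit.
\end{Ex}

\section{Sharpness and application}\label{sec7}

\subsection{Proof of Theorem \ref{thmC}}
Theorem \ref{thmB} shows that (i) implies (ii), and (ii) clearly implies (iii). Suppose that {\bf(Q)} fails for some $z\in\Sub$. We construct a potential that violates (iii).

By Proposition \ref{tonelli}(c), $\dim M\geq3$. Only $z|_\cA$ matters in {\bf(Q)}, so by Proposition \ref{tonelli}(b) we may take $z\in C^1$. Put $\ell(x,v)=L^0(x,v)-d_xz(v)\geq0$. For $\eps\geq0$ let
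\[
d_\eps(x,y)=\inf_\gamma\int\big(\ell(\gamma,\dot\gamma)-\eps\big)^+dt,
\]
where $\gamma$ runs over the piecewise $C^1$ curves from $x$ to $y$, of any duration. Then
\[
0\leq d_\eps(x,y)\leq d_0(x,y)=S(x,y)-z(y)+z(x).
\]
Each $d_\eps$ satisfies the triangle inequality, so these functions are equi-Lipschitz.

\medskip
\noindent\textbf{Step 1.} \emph{There are $x_*,y_*\in\cA$ and $b>0$ such that $d_\eps(x_*,y_*)<d_0(x_*,y_*)-4b$ for all $\eps>0$.}

Let $\eps>0$ and $x\in\cA$, and let $\gamma$ be the static curve with $\gamma(0)=x$. Then $\ell$ vanishes along $\gamma$, and $d_0$ vanishes between any two of its points, in either order. Any $x'$ near $x$ lies on a curve from $\gamma(-1)$ to $\gamma(1)$ that is $C^1$-close to $\gamma$, and along such a curve $\ell<\eps$. Hence $d_\eps(x,x')=d_\eps(x',x)=0$ for $x'$ near $x$.

For $w\in\Sub$ define
\[
w_\eps=z+\min_{x\in\cA}\big((w-z)(x)+d_\eps(x,\cdot)\big).
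\]
Since $w_\eps(y')-w_\eps(y)\leq S(y,y')$ for all $y,y'$, we have $w_\eps\in\Sub$. By the previous paragraph, $w_\eps-z$ is locally constant on $\cA$, so it takes finitely many values there.

If the claim were false, $d_\eps$ would increase to $d_0$ uniformly on $\cA\times\cA$ as $\eps\downarrow0$. Then $r_\eps=\max_\cA|w_\eps-w|\to0$. The subsolution $\max\{w-r_\eps,\min\{w_\eps,w+r_\eps\}\}$ equals $w_\eps$ on $\cA$ and is within $r_\eps$ of $w$. As $w$ is arbitrary, this contradicts the choice of $z$.

\medskip
\noindent\textbf{Step 2.} \emph{There is $C>0$ with the following property. For each $\eta\in(0,1]$ there are a piecewise $C^1$ curve $\gamma$ from $x_*$ to $y_*$ and functions $W_k\in C(M)$ such that
\begin{equation}\label{Wk}
\|W_k\|_\infty\leq C\eta,\qquad c(H^0+W_k)\leq0,\qquad\int_\gamma(L^0-W_k)\,dt\leq S(x_*,y_*)-2b
\end{equation}
for all large $k$, and such that the negative parts $W_k^-$ tend to $0$ pointwise.}

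For $v\neq0$, let $s(x,v)\in\R$ minimize $s\mapsto\ell(x,sv)$, and put $q(x,v)=\partial_v\ell(x,s(x,v)v)$. Both are continuous, by strict convexity. The covector $q(x,v)$ annihilates $v$, so Legendre duality gives
\begin{equation}\label{legendre}
H^0\big(x,d_xz+q(x,v)\big)=-\ell\big(x,s(x,v)v\big).
\end{equation}
The compact set $\{\ell=0\}$ misses the zero section, because $\ell(x,0)=-\min_pH^0(x,p)>0$. On it we have $s=1$ and $q=0$. So there is $\eps_0\in(0,\eta)$ such that $v\neq0$, $s>1/2$ and $\|q\|_x<\eta$ on $\{\ell<\eps_0\}$.

For $0<\eps<\eps_0$ we have $(1-\eps/\eps_0)\ell\leq(\ell-\eps)^+$ on $\{\ell\geq\eps_0\}$. Taking $\eps$ small in Step 1, we find $\gamma:[0,T]\to M$ from $x_*$ to $y_*$ with
\[
\int_{\{\ell\geq\eps_0\}}\ell\,dt\leq\frac{1}{1-\eps/\eps_0}\int_0^T(\ell-\eps)^+dt<d_0(x_*,y_*)-3b,
\]
where $\ell$ is evaluated along $(\gamma,\dot\gamma)$. Since $x_*\neq y_*$ and $\dim M\geq3$, we may take $\gamma$ to be a smooth embedding: round the corners and make a $C^1$-small perturbation. Choose a finite union $J$ of disjoint compact intervals in $\{t\in(0,T):\ell<\eps_0\}$ such that
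\begin{equation}\label{offJ}
\int_{[0,T]\setminus J}\ell\,dt<d_0(x_*,y_*)-3b.
\end{equation}

On $\Gamma=\gamma(J)$, the formula $q=q(\gamma,\dot\gamma)$ defines a continuous covector field that annihilates the tangent. By Whitney's extension theorem there is $g\in C^1(M)$ with $g=0$ and $dg=q$ on $\Gamma$. Let $\chi_k:M\to[0,1]$ be smooth, equal to $1$ near $\Gamma$, and supported where $\operatorname{dist}(\cdot,\Gamma)<1/k$ and $\|dg\|<2\eta$. For small $r_k>0$, the function $g_k=\chi_kr_k\tanh(g/r_k)$ satisfies $\|dg_k\|\leq3\eta$ on $M$ and $dg_k=q$ on $\Gamma$. Define
\[
W_k(x)=\min\big\{\eta,\,-H^0(x,d_xz+d_xg_k)\big\}.
\]
Then $z+g_k$ is a subsolution of $H^0+W_k$. Since $H^0(x,d_xz)\leq0$, we have $\|W_k\|_\infty\leq C\eta$, and $W_k\geq0$ outside the support of $\chi_k$.

Reparametrize $\gamma$ on $J$ so that its velocity becomes $s(\gamma,\dot\gamma)\dot\gamma$. By \eqref{legendre}, on these pieces we now have $W_k(\gamma)=\ell(\gamma,\dot\gamma)\geq0$. So they contribute nothing to $\int_\gamma(\ell-W_k)\,dt$, and $W_k^-\to0$ at every point of $M$. The last inequality in \eqref{Wk} follows from \eqref{offJ} and dominated convergence.

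\medskip
\noindent\textbf{Step 3.} \emph{Construction of $V$.}

By the graph property there is $V_0\in C(M)$ such that $V_0(y)=-a(y,v)S(x_*,y)$ on the supports of all Mather measures. By Proposition \ref{chen}, the solutions corresponding to $V\equiv V_0$ converge to
\begin{equation}\label{unpert}
x\mapsto\min_{\tmu\in\wtM}\frac{\int a(y,v)\big(S(x_*,y)+S(y,x)\big)d\tmu}{\int a\,d\tmu}=S(x_*,x).
\end{equation}
The equality follows from the triangle inequality and the existence of a Mather measure carried by the static class of $x_*$.

Let $(\tmu_i)$ be a dense sequence in $\wtM$, and let $\gamma_n$ be the curve of Step 2 for $\eta=1/n$. First choose $\lam_n$, decreasing strictly to $0$, so small that
\begin{equation}\label{lamn}
\int_{\gamma_n}\big(L^{-n\lam_n}-L^0-\lam_nV_0\big)dt\leq b.
\end{equation}
Then let $W^{(n)}$ be one of the corresponding functions $W_k$, with $k$ so large that \eqref{Wk} holds and $\int W_k^-\,d\mu_i\leq\lam_n/n$ for $i\leq n$. Set
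\[
V(\cdot,\lam_n)=V_0+W^{(n)}/\lam_n,\qquad V(\cdot,\lam)=V_0\quad\text{for all other }\lam.
\]
This potential satisfies \eqref{small}. Since $c(H^0+W^{(n)})\leq0$, we have $\cV_\lam(\tnu)\leq\int V_0\,d\nu$ on $\cC$. By the choice of $k$, $\cV_\lam(\tmu_i)\to\int V_0\,d\mu_i$ for each $i$. Corollary \ref{linear} gives {\bf(C1)}.

By \eqref{bounded}, $u_{\lam_n}\geq-n$ for large $n$. Hence \eqref{Wk} and \eqref{lamn} give
\[
u_{\lam_n}(y_*)-u_{\lam_n}(x_*)\leq\int_{\gamma_n}\big(L^{-n\lam_n}-\lam_nV_0-W^{(n)}\big)dt\leq S(x_*,y_*)-b.
\]
Along the other values of $\lam$, the same difference tends to $S(x_*,y_*)$, by \eqref{unpert}. So $u_\lam$ does not converge, even up to constants. The three statements are therefore equivalent.

\medskip
\noindent\textbf{Step 4.} \emph{Examples.}

Condition {\bf(Q)} forces $\cQ$ to be totally disconnected. Indeed, if $(w-z)(\cA)$ is null, then $w-z$ is constant on each component of $\cQ$. By density, the same holds for every difference of two subsolutions. But the values of $S(x,\cdot)-S(y,\cdot)$ at $x$ and $y$ differ by $\delta(x,y)$.

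Let $\fL$ be a $C^r$ Lagrangian as in Proposition \ref{tonelli}(d), normalized to have critical value $0$. Add a circle variable $\vartheta$, and let
\[
L=\fL+\tfrac12(\dot\vartheta-1)^2-u.
\]
The minimal action in time $t$ on the circle tends uniformly to $0$ as $t\to\infty$. So $L^0$ has the same critical value, Peierls barrier and Mather quotient as $\fL$, and {\bf(Q)} fails. Moreover $\min_pH^0\leq-\frac12$ at every point. \qed

\subsection{Proof of Theorem \ref{thmD}}
For Tonelli Lagrangians the next lemma follows from the ergodic decomposition. We give an argument that needs no flow.

\begin{Lem}\label{local}
If $\tmu\in\wtM_U$ and $x_1\in\supp\mu$, then some element of $\wtM_U$ is carried by the static class of $x_1$.
\end{Lem}

\begin{proof}
Write $f=\delta(x_1,\cdot)=w_1-w_2$, where $w_1=S(x_1,\cdot)$ and $w_2=-S(\cdot,x_1)$. Take smooth functions $w_i^k\to w_i$ with $H^0(x,d_xw_i^k)\leq1/k$. Then $L^0-dw_i^k\geq-1/k$, and this function has $\tmu$-integral zero. So it tends to $0$ in $L^1(\tmu)$. Hence $f_k=w_1^k-w_2^k$ satisfies $d_xf_k(v)\to0$ in $L^1(\tmu)$.

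For $\rho\in C^1(\R,[0,1])$ and $\phi\in C^1(M)$, it follows that
\[
\int\rho(f)\,d_x\phi(v)\,d\tmu=\lim_{k\to\infty}\int d_x\big(\rho(f_k)\phi\big)(v)\,d\tmu=0.
\]
So $\rho(f)\tmu$ and $(1-\rho(f))\tmu$ are multiples of closed measures. Their integrals of $L^0$ are nonnegative with sum zero, so both are multiples of Mather measures. The same argument with $m(U)a-U$ shows that both are multiples of elements of $\wtM_U$.

Take $\rho(0)=1$ and $\rho=0$ on $[1/j,\infty)$. Then $\rho(f)\tmu\neq0$. Normalize it, and take a limit point as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
\textbf{(ii) implies (i).} Let $\lam_n\to0$, and abbreviate $u_n=u_{\lam_n}$, $\eps_n=\eps_{\lam_n}$, $U_n=U_{\lam_n}$ and $m=m(U)$. Suppose that $u_n-u_n(x_0)\to v\in\Sub$. Then $v\leq S(x_0,\cdot)=h(x_0,\cdot)$, and we must prove equality.

The oscillation of $\varphi_n=\lam_nu_n/\eps_n$ tends to $0$, and $H(x,p,\eps_n\varphi_n(x))+\eps_nU_n(x)$ has critical value $0$. Apply Corollary \ref{linear}, \eqref{taueq} and Proposition \ref{basic}(a), with parameter $\eps_n$ and potential $U_n$. We obtain $\varphi_n\to-m$ uniformly.

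Fix $x\in M$ and $s>0$, and let $\gamma_n:(-\infty,0]\to M$ be calibrated by $u_n$, with $\gamma_n(0)=x$. By {\bf(H4)}, uniformly for $0\leq T\leq s/\eps_n$,
\begin{equation}\label{calib}
v(x)-v(\gamma_n(-T))=\int_{-T}^0L^0\,dt+\eps_n\int_{-T}^0(ma-U)\,dt+o(1),
\end{equation}
where the integrals are taken along $(\gamma_n,\dot\gamma_n)$.

Along a subsequence, the time averages on $[-s/\eps_n,0]$ converge to some $\tmu\in\cC$. The first integral in \eqref{calib} is bounded, so $\tmu\in\wtM$. That integral is also at least the left side of \eqref{calib}, so $\int(ma-U)\,d\tmu\leq0$. Thus $\tmu\in\wtM_U$.

Pick $y\in\supp\mu$. By (ii), $\delta(x_0,y)=0$, and hence $v(y)=S(x_0,y)$. There are $T_n\leq s/\eps_n$ with $\gamma_n(-T_n)\to y$. Using $T=T_n$ in \eqref{calib}, we get
\[
v(x)\geq v(y)+S(y,x)-s\max_\cK|ma-U|\geq S(x_0,x)-s\max_\cK|ma-U|.
\]
Let $s\to0$.

\textbf{(i) implies (ii).} Suppose that (ii) fails. By Lemma \ref{local}, there are $x_1,x_2\in\cA$ with $\delta(x_1,x_2)>0$ whose static classes each carry an element of $\wtM_U$. Let $i(k)$ alternate between $1$ and $2$, and put $U^k=U-\frac1k\delta(x_{i(k)},\cdot)$. Then $m(U^k)=m(U)$, and all maximizers for $U^k$ are carried by the class of $x_{i(k)}$.

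By the first part, we can choose $\lam_k\downarrow0$ such that the solution with parameter $\lam_k$ and perturbation $\eps_{\lam_k}U^k$ is within $1/k$ of $h(x_{i(k)},\cdot)$, up to a constant. Set $U_{\lam_k}=U^k$, and $U_\lam=U$ otherwise. Since $h(x_1,\cdot)-h(x_2,\cdot)$ is not constant, (i) fails.

\textbf{Genericity.} The argument is in the spirit of Ma\~n\'e \cite{Mane}. The function $m$ is convex and continuous on the separable Banach space $C(M)$. By Mazur's theorem \cite{Phelps}, it has a unique subgradient at each point of a residual set. Every $\tmu\in\wtM_U$ gives the subgradient $\mu/\int a\,d\tmu$ at $U$. So for $U$ in this residual set all maximizers have the same projection. By Lemma \ref{local}, it is carried by one static class.
\end{proof}

\appendix
\section{Weak KAM theory and Aubry--Mather theory}\label{app}

Under {\bf(H1)--(H3)}, every continuous subsolution of \eqref{P} lies below every continuous supersolution; see \cite{CCIZ}. For the facts below, see \cite{DFIZ,Fathi,FS05}. Let $\fH:T^*M\to\R$ be continuous, convex and superlinear, with Lagrangian $\fL$.

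\emph{Subsolutions.} The critical value $c(\fH)$ is the only $c$ for which $\fH(x,d_xu)=c$ has a solution, and the least for which it has a subsolution. A function $w$ is a subsolution at level $c$ if and only if it is Lipschitz and $\fH(x,d_xw)\leq c$ a.e. Equivalently,
\[
w(\gamma(t))-w(\gamma(s))\leq\int_s^t\big(\fL(\gamma,\dot\gamma)+c\big)
\]
along all absolutely continuous curves. Curves giving equality are called calibrated. For a solution, every point is the endpoint of a calibrated curve defined on $(-\infty,0]$. Subsolutions are stable under convex combinations, uniform limits, and finite-valued suprema and infima. For each $\eps>0$, they can be approximated uniformly by smooth subsolutions at level $c+\eps$.

\emph{Mather measures.} A probability measure $\tmu$ on $TM$ is closed if $\int\|v\|_x\,d\tmu<\infty$ and $\int d_x\phi(v)\,d\tmu=0$ for all $\phi\in C^1(M)$. The minimum of $\int\fL\,d\tmu$ over closed measures is $-c(\fH)$. The minimizers are the Mather measures. They form a compact set and are supported in a common compact subset of $TM$.

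\emph{The Ma\~n\'e potential.} If $c(\fH)\leq0$, let $S_\fL(y,x)$ be the infimum of the action $\int\fL$ over curves from $y$ to $x$, of any duration. It equals the maximum of $w(x)-w(y)$ over subsolutions at level $0$. It satisfies the triangle inequality, and $S_\fL(y,\cdot)$ and $-S_\fL(\cdot,x)$ are subsolutions.

\emph{The Aubry set.} Let $c(\fH)=0$ and $S=S_\fL$. The Peierls barrier $h(y,x)$ is the lower limit, as $t\to\infty$, of the minimal action from $y$ to $x$ in time $t$. The compact set $\cA=\{x:h(x,x)=0\}$ carries all projected Mather measures, and $h=S$ on $\cA\times M$. Some subsolution $w_*$ is smooth outside $\cA$ and satisfies $\fH(x,d_xw_*)<0$ there. Put $\delta(x,y)=S(x,y)+S(y,x)$. The classes of the relation $\delta=0$ on $\cA$ are the static classes, and they form the compact metric space $(\cQ,\delta)$.

\begin{Pro}\label{tonelli}
The following hold for $C^2$ Tonelli Hamiltonians with critical value $0$.
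\begin{itemize}
\item[(a)] {\rm(Mather; see \cite[Section 2]{FFR}.)} Through each point of $\cA$ passes a $C^1$ curve $\R\to M$, called static, which stays in one static class and is calibrated by every subsolution. Each static class carries a Mather measure. The supports of the Mather measures lie in a continuous graph over $\cA$.
\item[(b)] {\rm(\cite{FS04}; see \cite[Section 2.3]{FFR}.)} Every subsolution agrees on $\cA$ with a $C^1$ subsolution.
\item[(c)] {\rm(\cite[Theorems 1.1 and 1.2]{FFR}.)} $\mathcal H^1(\cQ)=0$ if $\dim M\leq2$, if $\dim M=3$ and $\fH\in C^{3,1}$, or if $\fH=\frac12\|p\|_x^2-g(x)$ with $g\in C^\infty$.
\item[(d)] {\rm(\cite{Mather}; see \cite[Remark 4.11]{FFR}.)} For each finite $r$ there is a $C^r$ Tonelli Lagrangian on a torus whose Mather quotient is isometric to a nontrivial interval.
\end{itemize}
\end{Pro}

\end{document}
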